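\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\diff}{\mathrm{d}}

\begin{document}

\title{A Short Proof of the Lagrangian Conley Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Mazzucchelli's theorem that a time-periodic Tonelli Lagrangian with global flow on a closed manifold has infinitely many contractible periodic orbits of bounded mean action, with periods among the powers of any given prime. The proof compares two critical values of the action by means of one explicit family of loops, and uses neither index theory nor local homology. It applies to every infinite set of integer periods, and to every action bound above the infimum of the mean action of contractible loops.
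\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Conley conjectured that Hamiltonian diffeomorphisms of the standard symplectic tori always have infinitely many periodic points. After work on the non-degenerate case (see \cite{SZ}), this was proved by Hingston \cite{Hi}, and by Ginzburg \cite{Gi} for all closed symplectically aspherical manifolds. The same question can be asked of a time-periodic Lagrangian system on a closed manifold. Long \cite{Lo} answered it for fiberwise quadratic Lagrangians on tori, Lu \cite{Lu} for convex Lagrangians of quadratic growth on closed manifolds, and Mazzucchelli \cite{Ma} for all Tonelli Lagrangians with global flow.

These three proofs share one plan. If there are only finitely many periodic orbits, the iteration theory of the index singles out an orbit with zero mean index and non-trivial local homology. One shows that this local homology survives iteration, which contradicts a vanishing theorem modeled on that of Bangert and Klingenberg \cite{BK}. Zhang and Zhao \cite{ZZ} follow the same plan for brake orbits. Hein \cite{He} gave a Floer-theoretic proof for Hamiltonians that are quadratic at infinity, a class that does not contain all Tonelli Hamiltonians. It also rests on the mean index and on local homology.

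In this paper we show that no local analysis of the orbits is needed. It is enough to look at the values of the mean action near its infimum.

\subsection{Main result}
Let $M$ be a smooth closed manifold of positive dimension. We take it to be connected, as one can always restrict to a component. Put $\T=\R/\Z$ and $\N=\{1,2,\dots\}$. We shall prove the following statement, which is \cite[theorem~1.1]{Ma}.

\begin{thm}[Mazzucchelli]\label{t:main}
Let $L:\T\times TM\to\R$ be a smooth Tonelli Lagrangian with global flow, and let
\[
a>\max_{q\in M}\int_0^1L(t,q,0)\,\diff t .
\]
Suppose that the contractible $1$-periodic Euler-Lagrange solutions with action below $a$ are finite in number. Then, for every prime $p$, there are infinitely many geometrically distinct contractible periodic solutions whose period is a power of $p$ and whose mean action is below $a$.
\end{thm}

We deduce it from a statement about a single large period. Let $\Per_n(b)$ be the set of contractible $n$-periodic solutions $\R\to M$ with mean action less than $b$. Let $m$ be the infimum of the mean action over all smooth contractible loops of all integer periods. The constant loops show that
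\begin{equation}\label{e:m}
m\leq\min_{q\in M}\int_0^1L(t,q,0)\,\diff t .
\end{equation}

\begin{thm}\label{t:alternative}
Let $L:\T\times TM\to\R$ be a smooth Tonelli Lagrangian with global flow, and let $b>m$. For every sufficiently large $n\in\N$, at least one of the following holds:
\begin{itemize}
\item[(i)] $\Per_n(b)$ contains two solutions with different mean actions;
\item[(ii)] every point of $M$ is the initial point of a solution in $\Per_n(b)$.
\end{itemize}
\end{thm}

\begin{cor}\label{c:periods}
For $L$ as above, every $a>m$ and every infinite set $K\subseteq\N$, the set $\bigcup_{n\in K}\Per_n(a)$ is infinite.
\end{cor}

By \eqref{e:m}, theorem~\ref{t:main} is contained in the case $K=\{1,p,p^2,\dots\}$. Its Hamiltonian form \cite[theorem~1.2]{Ma} follows by Legendre duality, because $L(t,q,0)=-\min H(t,q,\cdot)$ for the dual Hamiltonian $H$.

Here is the idea. In period $n$, the mean action has two distinguished critical values: its minimum, and a minimax over families of loops parametrized by $M$. Either they differ, or a minimizer starts at every point of $M$. So we only need to know that the minimax lies below $b$ for large $n$. To see this, we write down a loop based at $q$, depending continuously on $q\in M$, which follows a fixed loop of mean action less than $b$ for all but a bounded amount of time.

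The ingredients have the following origins. The alternative between two critical values and many critical points is that of Lusternik and Schnirelmann. The idea of spreading a bounded cost over a long period is Bangert's \cite{Ba,BK}. For Lagrangians of quadratic growth and suitable periods, a homological version of our lemma~\ref{l:section} follows from the vanishing theorem in \cite[section~5]{Ma}. In place of Bangert's homotopy and the induction over simplices, we share out time by a partition of unity, a device familiar from the theory of fibrations \cite{Do}. Playing the slow growth of minimax values against a finite set of mean actions goes back to Viterbo \cite{Vi} and Schwarz \cite{Sc}. See also \cite{FS,GG}, and \cite{MVZ} for the asymptotics of such values on cotangent bundles. The reduction to Lagrangians of quadratic growth is due to Abbondandolo and Figalli \cite{AF}. What we have not found in the literature is formula \eqref{e:section}, and the observation that Bangert's idea, applied at the level $m$, makes the local theory unnecessary.

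In particular, the index iteration inequalities, the discretization of the loop space, the generalized Morse lemma and the local homology groups used in \cite{Ma} all disappear. No result of \cite{Ma} enters the proof. We quote only the mod~$2$ degree, the classical deformation lemma, and the standard variational setting for Lagrangians of quadratic growth.

\subsection{Organization of the paper}
Section~\ref{s:prel} fixes the conventions and states the three quoted facts. The family of loops is built in section~\ref{s:section}, and the reduction to quadratic growth is carried out in section~\ref{s:modif}. Neither of these two sections depends on the other. Section~\ref{s:proof} completes the proofs.

\section{Preliminaries}\label{s:prel}

We embed $M$ in a Euclidean space and give it the induced Riemannian metric.

\subsection{The free loop space}
A \textbf{loop of period} $n\in\N$ is a continuous $n$-periodic map $\R\to M$. As in \cite{Ma}, the period need not be minimal, and the loop is \textbf{contractible} if the induced map $\R/n\Z\to M$ is null-homotopic. The contractible loops of period $n$ and of class $W^{1,2}$ form a complete Hilbert-Riemannian manifold $\Lambda_n$. A sequence converges in $\Lambda_n$ when the loops converge uniformly and their velocities converge in $L^2$. We write
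\[
\ev:\Lambda_n\to M,\qquad \ev(\zeta)=\zeta(0).
\]
The one topological fact that we need is that \emph{a continuous map $M\to M$ homotopic to the identity is surjective}, since its mod~$2$ degree is $1$.

\subsection{Lagrangian settings}\label{s:settings}
A smooth function $L:\T\times TM\to\R$ is \textbf{Tonelli} if its fiberwise Hessian is positive definite and $L(t,q,v)/|v|\to\infty$ as $|v|\to\infty$ in each fiber. Its Euler-Lagrange equation then defines a smooth vector field on $\T\times TM$, whose integral curves are the lifts $(t,\zeta(t),\dot\zeta(t))$ of the solutions $\zeta$. We say that $L$ has \textbf{global flow} if this vector field is complete, and we denote the flow by $\Phi^\tau$.

Two solutions are \textbf{geometrically distinct} if they give different orbits in $\T\times TM$, that is, if they are not integer time translates of each other. A solution of integer period has finitely many such translates. Hence an infinite set of solutions of integer period contains infinitely many geometrically distinct ones.

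The \textbf{mean action} of a Lipschitz loop $\zeta$ of period $n$ is
\[
\Act(\zeta)=\frac1n\int_0^nL(t,\zeta(t),\dot\zeta(t))\,\diff t .
\]
It does not depend on which integer period of $\zeta$ is used.

Every sublevel $\{L\leq b\}$ is compact. Indeed, over a given point $(t,q)$ the inequality $L(t,q,v)>\max\{b,L(t,q,0)\}$ holds on some sphere $|v|=r$. It persists over a neighborhood of $(t,q)$, where it extends to $|v|\geq r$ by convexity along rays. Finitely many such neighborhoods cover $\T\times M$. In particular $L$ is bounded below, and $m$ is finite.

We call a Tonelli Lagrangian \textbf{quadratic at infinity} if it equals $\kappa|v|^2+\kappa'$ outside a compact set, for some constants $\kappa>0$ and $\kappa'$. The following is a special case of results of Benci \cite{Be}. Complete proofs are also given in \cite[section~3]{AS}, where the period is normalized to $1$.

\begin{prop}\label{p:PS}
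The mean action of a Tonelli Lagrangian that is quadratic at infinity is a $C^1$ function on $\Lambda_n$ and satisfies the Palais-Smale condition. Its critical points are exactly the contractible $n$-periodic solutions of the Euler-Lagrange equation, and they are smooth. \qed
\end{prop}

\subsection{The deformation lemma}
We use this classical result in the following form, see \cite{Pa} or \cite[chapter~II, section~3]{St}.

\begin{prop}\label{p:deformation}
Let $F$ be a $C^1$ function satisfying the Palais-Smale condition on a complete Hilbert-Riemannian manifold $X$. Let $c\in\R$, and let $U\subseteq X$ be an open set containing all critical points of value $c$. (If there are none, $U$ may be empty.) Then there are $\epsilon>0$ and a continuous map $\eta:X\to X$, homotopic to the identity, that sends $\{F<c+\epsilon\}\setminus U$ into $\{F<c-\epsilon\}$. \qed
\end{prop}

From now on, $L$ is a smooth Tonelli Lagrangian with global flow.

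\section{A family of loops with low mean action}\label{s:section}

The next lemma is the main step of the proof.

\begin{lem}\label{l:section}
Let $b>m$. There is $V>0$ such that, for every sufficiently large $n\in\N$, there is a continuous map $s:M\to\Lambda_n$, $q\mapsto s_q$, with
\[
s_q(0)=q,\qquad |\dot s_q|\leq V\ \text{almost everywhere},\qquad \Act(s_q)<b,\qquad\forall q\in M.
\]
\end{lem}

\begin{proof}
Choose a smooth contractible loop $\gamma$, of some period $k\in\N$, with $\Act(\gamma)<b$. Cover $M$ by the interiors of smoothly embedded closed balls $D_1,\dots,D_r$, and let $\rho_1,\dots,\rho_r$ be a smooth partition of unity subordinate to these interiors. The maps $(t,q)\mapsto q$ and $(t,q)\mapsto\gamma(t)$ from $\R/k\Z\times D_i$ to the connected manifold $M$ are both null-homotopic. So there are smooth maps
\[
h_i:[0,1]\times\R/k\Z\times D_i\to M,\qquad h_i(0,t,q)=q,\quad h_i(1,t,q)=\gamma(t).
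\]
Call the first variable $\lambda$. Let $V>0$ be an upper bound for all the functions $|\partial_\lambda h_i|+|\partial_th_i|$, and let $B$ be the maximum of $|L|$ on $\{|v|\leq V\}$. None of these choices involves $n$.

\emph{The formula.} Given $n\in\N$ and $q\in M$, divide $[0,n]$ at the times
\[
T_i(q)=n\bigl(\rho_1(q)+\dots+\rho_i(q)\bigr),\qquad i=0,\dots,r,
\]
so that $T_0=0$ and $T_r=n$. Put
\[
\lambda_q(t)=\min\bigl\{1,\,|t-T_0(q)|,\dots,|t-T_r(q)|\bigr\},
\]
and define
\begin{equation}\label{e:section}
s_q(t)=h_i\bigl(\lambda_q(t),t,q\bigr)\qquad\text{if } q\in D_i\text{ and } T_{i-1}(q)\leq t\leq T_i(q).
\end{equation}
Thus, during the $i$-th interval, the loop travels from $q$ to $\gamma$ through $h_i$, follows $\gamma$, and comes back to $q$. If the interval is too short, it turns back before reaching $\gamma$.

The conditions in \eqref{e:section} describe $r$ closed subsets of $M\times[0,n]$. They cover it, because the intervals $[T_{i-1}(q),T_i(q)]$ with $\rho_i(q)>0$ cover $[0,n]$. Where two of the subsets meet, $t$ is one of the division times, so $\lambda_q(t)=0$ and both formulas give $q$. Hence $s_q(t)$ is well defined and continuous in $(q,t)$, and $s_q(0)=s_q(n)=q$. We extend $s_q$ with period $n$. Since $\lambda_q$ is piecewise affine and $1$-Lipschitz, $s_q$ is piecewise smooth with $|\dot s_q|\leq V$. Replacing $\lambda_q$ by $u\lambda_q$, with $u\in[0,1]$, contracts $s_q$ to the point $q$. Therefore $s_q\in\Lambda_n$.

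\emph{Continuity.} Let $q_j\to q$. Then $s_{q_j}\to s_q$ uniformly. For all but finitely many $t\in[0,n]$, there is an $i$ such that the three numbers $1$, $t-T_{i-1}(q)$ and $T_i(q)-t$ are positive and distinct. For such $t$ we have $\rho_i(q)>0$, and \eqref{e:section} is a smooth function of both variables near $(q,t)$. So $\dot s_{q_j}(t)\to\dot s_q(t)$. By dominated convergence, $\dot s_{q_j}\to\dot s_q$ in $L^2$.

\emph{The action.} The times in $[0,n]$ at distance at most $1$ from some $T_i(q)$ form a closed set of measure at most $2r$. Outside this set $s_q=\gamma$, and on it both curves have speed at most $V$. Hence
\[
\Act(s_q)\leq\frac1n\int_0^nL(t,\gamma(t),\dot\gamma(t))\,\diff t+\frac{4rB}{n}.
\]
The right-hand side does not depend on $q$. Since the integrand is $k$-periodic, it tends to $\Act(\gamma)<b$ as $n\to\infty$.
\end{proof}

\section{Convex quadratic modifications}\label{s:modif}

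To apply proposition~\ref{p:PS}, we alter $L$ at high speeds. The next lemma and its proof are a variant of those of Abbondandolo and Figalli \cite{AF}. We shall need it in one period only, and it is the only place where the flow is required to be global.

\begin{lem}\label{l:modif}
Let $n\in\N$, $b\in\R$ and $V>0$. There is a Tonelli Lagrangian $L'$, quadratic at infinity, such that:
\begin{itemize}
\item[(a)] $L'=L$ on $\{|v|\leq V\}$;
\item[(b)] every $n$-periodic solution for $L'$ whose mean $L'$-action is less than $b$ is also a solution for $L$, with the same mean action.
\end{itemize}
\end{lem}

\begin{proof}
The set $Z=\{L\leq b\}$ is compact and the flow is global. So there is $R>V$ with
\begin{equation}\label{e:R}
\Phi^\tau(Z)\subseteq\{|v|<R\},\qquad\forall\tau\in[0,n].
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, compactly supported, and equal to $1$ on $[0,R^2+1]$. Let $\psi:\R\to\R$ be smooth and convex, with $\psi=0$ on $(-\infty,R^2]$ and $\psi'=1$ on $[R^2+1,\infty)$. Then $\psi$ is non-decreasing and $\psi(R^2+1)>0$. For $\kappa>0$, set
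\[
L'=\chi(|v|^2)\,L+\kappa\,\psi(|v|^2).
\]
This function equals $L$ on $\{|v|\leq R\}$, which gives (a). Outside a compact set it equals $\kappa|v|^2$ plus a constant.

We claim that, for large $\kappa$, the fiberwise Hessian of $L'$ is positive definite and $L'>b$ on $\{|v|\geq R\}$. Where $|v|^2\leq R^2+1$, we have only added to $L$ a non-negative, fiberwise convex function. Both assertions hold there, since $L>b$ on $\{|v|\geq R\}$ by \eqref{e:R}. Where $|v|^2\geq R^2+1$, the second summand of $L'$ is at least $\kappa\psi(R^2+1)$, and its fiberwise Hessian is $2\kappa$ times the metric. The first summand has compact support and does not depend on $\kappa$. The claim follows, and we fix such a $\kappa$.

Let $\zeta$ be a solution as in (b). Then $L'(z)<b$ at some point $z=(t_0,\zeta(t_0),\dot\zeta(t_0))$. By the claim $|\dot\zeta(t_0)|<R$, so $L(z)=L'(z)$ and $z\in Z$. By \eqref{e:R}, the orbit segment $\Phi^\tau(z)$, $\tau\in[0,n]$, stays in the open set $\{|v|<R\}$, on which $L=L'$. It is therefore an orbit segment for $L'$ too. By uniqueness it is the lift of $\zeta$ over a full period, which proves (b).
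\end{proof}

\section{Proof of theorem~\ref{t:main}}\label{s:proof}

\begin{proof}[Proof of theorem~\ref{t:alternative}]
Let $n$ be large enough for lemma~\ref{l:section}, and take $V$ and $s:M\to\Lambda_n$ from that lemma. Take $L'$ from lemma~\ref{l:modif} for these $n$, $b$ and $V$, and let $F:\Lambda_n\to\R$ be its mean action. Then $F$ is bounded below, and proposition~\ref{p:deformation} applies to it by proposition~\ref{p:PS}. By (a), we have $F(s_q)=\Act(s_q)<b$ for all $q\in M$. By (b), every critical point $\zeta$ with $F(\zeta)<b$ belongs to $\Per_n(b)$ and has $\Act(\zeta)=F(\zeta)$.

Define
\[
c_0=\inf_{\Lambda_n}F,\qquad c_1=\inf_{\sigma}\,\max_{q\in M}F(\sigma(q)),
\]
where $\sigma$ ranges over the continuous maps $M\to\Lambda_n$ homotopic to $s$. Then
\[
-\infty<c_0\leq c_1<b.
\]
Both numbers are critical values. Otherwise, proposition~\ref{p:deformation} with $U=\varnothing$ would push an almost minimizing loop below $c_0$, or an almost optimal $\sigma$ below $c_1$. So if $c_0<c_1$, alternative (i) holds.

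Suppose that $c_0=c_1=c$ and that (ii) fails at a point $q\in M$. Then the open set $U=\ev^{-1}(M\setminus\{q\})$ contains all the critical points of value $c$. Take $\epsilon$ from proposition~\ref{p:deformation}. Since $c=c_0$, the set $\{F<c-\epsilon\}$ is empty, and hence $\{F<c+\epsilon\}\subseteq U$. Since $c=c_1$, some $\sigma$ homotopic to $s$ takes its values in $\{F<c+\epsilon\}$. The map $\ev\circ\sigma:M\to M$ then misses $q$, although it is homotopic to $\ev\circ s=\mathrm{id}_M$. This is impossible.
\end{proof}

\begin{proof}[Proof of corollary~\ref{c:periods} and theorem~\ref{t:main}]
Suppose that $\Per=\bigcup_{n\in K}\Per_n(a)$ is finite. Its elements have mean action at least $m$, and we can choose $b\in(m,a)$ so that none of them has mean action in $(m,b)$. For every $n\in K$, the set $\Per_n(b)\subseteq\Per$ is then finite, and all its elements have mean action exactly $m$. As $M$ is infinite, both alternatives of theorem~\ref{t:alternative} fail for every $n\in K$. This is a contradiction, because $K$ is unbounded, and the corollary is proved.

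The constant $a$ of theorem~\ref{t:main} exceeds $m$ by \eqref{e:m}. So the corollary, with $K=\{1,p,p^2,\dots\}$, gives infinitely many solutions of the required kind. By section~\ref{s:settings}, infinitely many of them are geometrically distinct.
\end{proof}

\begin{rem}
The finiteness hypothesis in theorem~\ref{t:main} serves only to ensure that all but finitely many of the solutions found lie outside $\Per_1(a)$. Under that hypothesis, $\Per_n(a)\setminus\Per_1(a)$ is in fact non-empty for \emph{every} large $n$: otherwise corollary~\ref{c:periods} would fail for $K=\{n\mid\Per_n(a)=\Per_1(a)\}$. The condition $a>m$ in the corollary is optimal, since $\Per_n(m)$ is empty. Alternative (ii) cannot be removed from theorem~\ref{t:alternative}: for the kinetic energy of a flat torus, all contractible periodic solutions are constant and have zero action.
\end{rem}

\end{document}
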